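\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\yhat}{\hat y}
\newcommand{\Ahat}{\hat A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Counting Votes]{\bf Counting Votes for Strategic Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Libgober showed that an algorithm which combines single-threshold classifiers can respond to a strategic sender as if it were rational. We give a short proof. For any assignment of $k$ actions to $G$ messages, we list $kG+1$ single-threshold classifiers that cast, at every message, $G+1$ votes for the assigned action and $G$ votes for each other action. This count establishes weak learnability with an explicit edge. Estimated labels can then be fit exactly, so the algorithm errs only when the estimates do.
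\end{abstract}

\maketitle

\section{Introduction}

When a decision is delegated to an algorithm, the party on the other side may look for ways to exploit it. Whether rational models still describe the outcome depends on what the algorithm can do. Cho and Libgober (2021a), henceforth CL, study a sender who commits to a strategy against a receiver whose algorithm can fit only coarse rules, such as single thresholds. Their main result is that combining such rules is enough. Some algorithm learns the rational reply to every strategy of the sender, and rational play is therefore an equilibrium outcome.

Their proof has three parts. It first shows that threshold rules beat random guessing, using a theorem of the alternative, a compactness argument and a separating hyperplane. It next analyzes boosting, separately for two actions and for more. Finally, because the rational reply must be estimated, it follows the boosting weights through the periods in which the estimates are wrong.

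This paper gives a shorter proof, based on two observations. The first is that the random guesser is itself a lottery over threshold rules. Arrange the messages on a line, and at each gap between neighbors place the rule that is correct on those two neighbors. At any message, these rules and two constant rules recite the whole sequence of labels, with the label of that message appearing twice. Further constant rules even out the totals, and the correct action wins by exactly one vote.

The second observation is that fitting and estimation can be kept apart. Finitely many labels can be fit without any error. An algorithm that refits its current estimates is right whenever they are, and Hoeffding's inequality says how often that is.

To summarize, the vote count and Hoeffding's inequality already produce an ensemble of threshold rules that learns the rational reply. One averaging step, the same for any number of actions, shows that boosting does so too, starting from any weakly learnable class. We prove the theorem in this stronger form.

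\section{Literature}

The economic problem goes back to Rubinstein (1993), who showed how a seller can exploit buyers confined to threshold rules. The model and the theorem below are CL's (their Propositions 5.1--5.3, with 5.6 and 5.10), as is the idea of estimating labels from average past payoffs. We use none of their results as an input. We keep their standing assumption of finitely many messages, and do not treat their extension to a continuum.

On the machine learning side, AdaBoost is due to Freund and Schapire (1997). Friedman, Hastie and Tibshirani (2000) explain it as greedy minimization of an exponential loss. Our form of weak learnability and our boosting procedure come from Mukherjee and Schapire (2013). Lemma \ref{lm:boost} is not new: it is a condensed version of their analysis, which also appears in CL's Appendix B.

Closest to our vote count are results for two labels. Linear classifiers are known to beat random guessing on any finite set of points (Mannor and Meir, 2002; see also Alon, Gonen, Hazan and Moran, 2023), and writing a step function as a telescoping sum of thresholds is folklore. For many labels, Cho and Libgober (2021b) take a different route, eliminating wrong labels in successive epochs. We are not aware of an earlier statement of the exact count in Proposition \ref{pr:count}.

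\section{The Stage Game}

A state $\theta$ is drawn from a prior $\pi$ with finite support. The sender observes it and sends a message $p\in\PP\subset\R^n$ according to a strategy $\sigma\in\Sigma$. The receiver observes $p$ and takes an action $a\in A$, where $|A|=k$ and $2\le k<\infty$. The sender obtains $u(\theta,p,a)$ and the receiver obtains $v(\theta,p,a)$.

Let $P(\sigma)$ be the set of messages sent with positive probability. We assume that each $\sigma\in\Sigma$ uses finitely many messages, as it must when $\PP$ is finite. The \emph{rational label} of $p\in P(\sigma)$ is
\[
y^R(\sigma,p)\in\arg\max_{a\in A}\ \E[v(\theta,p,a)\mid p].
\]
The benchmark strategy $\sigma^R$, whose existence is part of CL's model, maximizes $\E\,u(\theta,p,y^R(\sigma,p))$ over $\Sigma$. We suppress the dependence of these objects on $\pi$.

\section{The Algorithm Game}

\subsection{Classifiers and Algorithms}

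A \emph{classifier} is a map $h:\PP\to A$. It is a \emph{single-threshold} classifier if, for some $w\in\R^n$, $\omega\in\R$ and $a_+,a_-\in A$, it equals $a_+$ where $w\cdot p\ge\omega$ and $a_-$ elsewhere. Constant classifiers are included.

The receiver has a class $\HH$ of classifiers, within which he can find a best fit to given data. An \emph{ensemble} of $\HH$ is a weighted vote
\[
p\mapsto\arg\max_{a\in A}\sum_{j=1}^K\alpha_j\one[h_j(p)=a],\qquad h_j\in\HH,\quad\alpha_j\ge0,
\]
with ties broken by a fixed order on $A$. An \emph{ensemble algorithm} $\tau$ assigns an ensemble to each history.

\subsection{Timing and Objectives}

Nature selects $\pi$ from a set $\Pi$. The sender observes $\pi$ and commits to $\sigma$, while the receiver commits to $\tau$ without observing either. The stage game is then repeated, with $(\theta_t,p_t)$ drawn i.i.d. In period $t$ the receiver plays $\tau(D_t)(p_t)$. The history $D_t$ records, for each $s<t$, the message $p_s$ and the ex-post payoffs $v(\theta_s,p_s,a)$, $a\in A$. Each player maximizes the long-run average of expected payoffs.

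\begin{definition}
An algorithm $\tau$ \emph{errs in period $t$} if $\tau(D_t)(p)\ne y^R(\sigma,p)$ for some $p\in P(\sigma)$. It is \emph{PAC learnable} if, for all $\pi$ and $\sigma$, the probability that it errs in period $t$ tends to zero.\footnote{CL ask only for a correct action at the realized message $p_t$, which our condition implies.}
\end{definition}

An algorithm is \emph{fully rational} if, for all $\pi$, $\sigma$ and $\epsilon>0$, the probability that $\tau(D_t)$ is $\epsilon$-optimal at every message tends to one. An outcome $(\sigma,\tau)$ \emph{emulates} $(\sigma^R,y^R)$ if $\sigma=\sigma^R$ and $\tau$ is fully rational.

\section{Main Results}

As in CL, the equilibrium question reduces to a question about learning.

\begin{proposition}\label{pr:nash}
Every PAC learnable $\tau$ forms, together with $\sigma^R$, a Nash equilibrium that emulates $(\sigma^R,y^R)$.
\end{proposition}

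\begin{proof}
Fix $\pi$ and $\sigma$. Payoffs take finitely many values and the probability of an error vanishes. So each player's expected payoff in period $t$, and hence its long-run average, converges to the payoff under $(\sigma,y^R)$. This holds for every $\sigma$, so $\sigma^R$ is a best response to $\tau$. Since $D_t$ is independent of $(\theta_t,p_t)$, no algorithm gives the receiver a higher expected payoff than $y^R$ in any period, so $\tau$ is a best response too. Finally, when $\tau$ does not err it is optimal at every message that is sent, so it is fully rational.
\end{proof}

\begin{theorem}[Cho and Libgober]\label{th:main}
Let $\HH$ be the class of single-threshold classifiers, or any other class that is weakly learnable in the sense of Definition \ref{def:wl}.
\begin{enumerate}
\item[(i)] If the receiver is given the rational labels on $P(\sigma)$, there is an ensemble algorithm $\tau_A$ that never errs.
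\item[(ii)] Suppose the receiver sees only $D_t$, and that $y^R(\sigma,p)$ is a strict best response for all $\pi$, $\sigma$ and $p\in P(\sigma)$. There is an ensemble algorithm $\tau_{\Ahat}$ such that, for each $\pi$ and $\sigma$, some $C,\rho>0$ satisfy
\[
\Prob(\tau_{\Ahat}\text{ errs in some period }s\ge t)\le Ce^{-\rho t}\qquad\text{for all }t.
\]
\end{enumerate}
In both cases the algorithm is PAC learnable, and together with $\sigma^R$ it forms a Nash equilibrium that emulates $(\sigma^R,y^R)$.
\end{theorem}

The last sentence follows from (i), (ii) and Proposition \ref{pr:nash}. We prove (i) in Section \ref{sec:known} and (ii) in Section \ref{sec:infer}.

\subsection{Fitting Known Labels (Theorem \ref{th:main}(i))}\label{sec:known}

\subsubsection{Weak Learnability}

A \emph{sample} is a finite set $S\subset\PP$ with labels $y:S\to A$. The \emph{$\gamma$-guesser} reports $y(p)$ with probability $\gamma$, and otherwise reports a uniformly random action.

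\begin{definition}\label{def:wl}
The class $\HH$ has \emph{edge} $\gamma\in(0,1]$ on $S$ if the following holds for all labels $y$ and all costs $c:S\times A\to\R$ such that $y(p)$ minimizes $c(p,\cdot)$ for each $p$. Some $h\in\HH$ costs no more than the $\gamma$-guesser:
\[
\sum_{p\in S}c(p,h(p))\le\sum_{p\in S}\Big(\gamma\,c(p,y(p))+\frac{1-\gamma}{k}\sum_{a\in A}c(p,a)\Big).
\]
It is \emph{weakly learnable} if it has an edge on every support $P(\sigma)$.\footnote{For $k=2$ this is the usual condition that the weighted error be at most $(1-\gamma)/2$. For $k>2$ it is the condition used in CL's Appendices A and B. Their Definition 5.5 displays only the case in which all mistakes at a message cost the same, and that case alone does not suffice (Mukherjee and Schapire, 2013; Cho and Libgober, 2021b). With two messages and three actions, the constant classifiers achieve error at most $1/2<2/3$, yet no vote among them distinguishes the messages.}
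\end{definition}

An edge on $S$ is also an edge on each subset of $S$, since the other costs can be set to zero.

\begin{proposition}\label{pr:count}
For any sample $(S,y)$ with $|S|=G\ge1$, there is a list of $kG+1$ single-threshold classifiers that casts, at each $p\in S$, exactly $G+1$ votes for $y(p)$ and $G$ votes for each other action. Consequently, the single-threshold classifiers have edge $1/(kG+1)$ on $S$.
\end{proposition}

\begin{proof}
Choose $w\in\R^n$ orthogonal to none of the finitely many differences between distinct points of $S$. Number the points so that $w\cdot p_1<\dots<w\cdot p_G$, and write $y_i=y(p_i)$. Let $h_0\equiv y_1$ and $h_G\equiv y_G$, and for $0<j<G$ let
\[
h_j(p)=\begin{cases}y_{j+1}&\text{if }w\cdot p\ge w\cdot p_{j+1},\\ y_j&\text{otherwise.}\end{cases}
\]
Then $h_j(p_i)=y_{j+1}$ for $j<i$ and $h_j(p_i)=y_j$ for $j\ge i$. That is,
\[
\big(h_0(p_i),\dots,h_G(p_i)\big)=(y_1,\dots,y_i,\ y_i,\dots,y_G).
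\]
For each $j=1,\dots,G$, append the $k-1$ constant classifiers whose values differ from $y_j$. Together with one vote for $y_j$, they give every action one vote. So at $p_i$ every action receives $G$ votes, and the repeated $y_i$ is left over.

Put $\gamma=1/(kG+1)$, so that $(1-\gamma)/k=G/(kG+1)$. At every $p\in S$, a uniformly random member of the list has the same distribution as the $\gamma$-guesser. The average cost of the list is therefore the guesser's cost, and some member costs no more than the average.
\end{proof}

\begin{remark}\label{rm:direct}
The list is already an ensemble that equals $y$ on $S$. If any ensemble of single-threshold classifiers will do, the reader can use it as $B(S,y)$ below and skip Lemma \ref{lm:boost}. The purpose of that lemma is to obtain an exact fit by boosting, from any weakly learnable class.
\end{remark}

\subsubsection{From an Edge to an Exact Fit}

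Fix a sample $(S,y)$ with $|S|=G\ge1$, and an edge $\gamma=\gamma(S)$. The edge is chosen using only $\HH$ and $S$; for single-threshold classifiers we take $1/(kG+1)$. For a table of scores $F:\PP\times A\to\R$, define the loss
\[
L(F)=\sum_{p\in S}\ \sum_{a\ne y(p)}e^{F(p,a)-F(p,y(p))}.
\]
If $L(F)<1$, then every exponent is negative, so $y(p)$ has the strictly highest score at every $p\in S$.

Write $F+\alpha h$ for the table obtained by adding $\alpha$ to each entry $(p,h(p))$. A \emph{round} of boosting sets $\alpha=\log(1+\gamma)$, finds $h\in\HH$ minimizing $L(F+\alpha h)$, and replaces $F$ by $F+\alpha h$. Starting from $F=0$, run $K$ rounds, where $K$ is the least integer exceeding $2\gamma^{-2}\log(G(k-1))$. Let $B(S,y)$ be the resulting ensemble $p\mapsto\arg\max_aF(p,a)$.

\begin{lemma}\label{lm:boost}
From any table $F$, a round multiplies the loss by at most $1-\gamma^2/2$. Hence $B(S,y)=y$ on $S$.
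\end{lemma}

\begin{proof}
Let $c(p,b)$ be the inner sum of $L$ at $p$ after $\alpha$ is added to $F(p,b)$. Then $L(F+\alpha h)=\sum_pc(p,h(p))$, and $y(p)$ minimizes $c(p,\cdot)$. By Definition \ref{def:wl}, the new loss is at most the expected loss when the $\gamma$-guesser casts the vote instead.

Let $\beta=(1-\gamma)/k$. The guesser multiplies the term $(p,a)$ of $L$ by $1+\gamma$ with probability $\beta$, divides it by $1+\gamma$ with probability $\beta+\gamma$, and otherwise leaves it unchanged. The expected factor is
\[
1+\beta\gamma-(\beta+\gamma)\frac{\gamma}{1+\gamma}=1-\gamma^2\,\frac{1-\beta}{1+\gamma}\le1-\frac{\gamma^2}{2},
\]
because $\beta\le(1-\gamma)/2$. Since $L(0)=G(k-1)$, the loss after $K$ rounds is at most $G(k-1)e^{-K\gamma^2/2}<1$.
\end{proof}

Taking $\tau_A(D_t)=B\big(P(\sigma),y^R(\sigma,\cdot)\big)$ proves part (i).

\subsection{Inferring the Labels (Theorem \ref{th:main}(ii))}\label{sec:infer}

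Let $S_t$ be the set of messages observed before period $t$. Label each $p\in S_t$ with an action that would have earned the most there so far:
\[
\yhat_t(p)\in\arg\max_{a\in A}\sum_{s<t:\ p_s=p}v(\theta_s,p,a).
\]
Define $\tau_{\Ahat}(D_t)=B(S_t,\yhat_t)$ for $t\ge2$, and use any member of $\HH$ in period $1$. This algorithm needs no knowledge of $\pi$, $\sigma$ or the sender's payoff.

We use Hoeffding's (1963) inequality: if $X_1,\dots,X_m$ are i.i.d.\ with values in $[-M,M]$ and mean at least $\Delta>0$, then $\Prob(\sum_sX_s\le0)\le e^{-m\Delta^2/(2M^2)}$.

\begin{proof}[Proof of part (ii)]
Fix $\pi$ and $\sigma$, and let $G=|P(\sigma)|$. For each of the $G(k-1)$ pairs with $p\in P(\sigma)$ and $a\ne y^R(\sigma,p)$, set
\[
X_s^{p,a}=\one[p_s=p]\,\big(v(\theta_s,p,y^R(\sigma,p))-v(\theta_s,p,a)\big).
\]
These variables are i.i.d.\ over $s$ and bounded in absolute value by some $M$. Their means are positive because the best response is strict. Let $\Delta$ be the smallest mean, and let $\rho=\Delta^2/(2M^2)$.

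Suppose that $\sum_{s<t}X_s^{p,a}>0$ for every pair. Then every message in $P(\sigma)$ has been observed, and $\yhat_t$ gives it the rational label. The fit is exact, so $\tau_{\Ahat}$ does not err in period $t$. By Hoeffding's inequality and a union bound,
\[
\Prob(\tau_{\Ahat}\text{ errs in period }t)\le G(k-1)e^{-\rho(t-1)}.
\]
Summing this geometric bound over the periods from $t$ onward completes the proof.
\end{proof}

\subsection{Discussion}

The proof of Theorem \ref{th:main} is complete. We now compare its algorithm with those in CL.

\subsubsection{Adaptive Boosting}

For $k>2$, our round is the one in CL's Appendix B. For $k=2$, let $d(p)$ be the share of $p$ in $L(F)$. This is AdaBoost's distribution, and if $h$ has error $\epsilon$ under $d$, then
\[
L(F+\alpha h)=L(F)\big((1-\epsilon)e^{-\alpha}+\epsilon e^{\alpha}\big).
\]
AdaBoost chooses $h$ to minimize $\epsilon$. It stops with an exact fit if $\epsilon=0$, and otherwise chooses $\alpha$ to minimize this expression. Its round thus does at least as well as ours, so Lemma \ref{lm:boost} and the theorem hold for AdaBoost as well.

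\subsubsection{The Fitting Step}

When $k>2$, a round minimizes a cost $\sum_pc(p,h(p))$, here as in CL. For single-threshold classifiers this requires only the ability to maximize weighted accuracy. Given two actions $a\ne b$, label each $p$ with the cheaper of the two and give it weight $|c(p,a)-c(p,b)|$. Find the most accurate classifier, and replace any output outside $\{a,b\}$ by $a$, which does not lower its accuracy. The result has the least cost among single-threshold classifiers with values in $\{a,b\}$. The best result over all pairs is the required minimizer.

\subsubsection{Other Estimators, and One Round per Period}

CL's Proposition 5.10 allows any label estimator with a large deviation property. So let $(S_t,\yhat_t)$ be any sample computed from the receiver's information, with $S_t\subset P(\sigma)$, and suppose that for some $C,\lambda>0$,\footnote{This is the exponential decay that CL describe and use. The inequality in their Definition 5.8 is printed in the opposite direction.}
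\begin{equation}\label{eq:ldp}
\Prob\Big((S_t,\yhat_t)\ne\big(P(\sigma),y^R(\sigma,\cdot)\big)\Big)\le Ce^{-\lambda t}\qquad\text{for all }t.
\end{equation}
The algorithm $B(S_t,\yhat_t)$ errs only on this event, so it inherits the rate $\lambda$ in full. CL's algorithm does not refit, but runs one round per period. Our argument also covers an algorithm of that kind.

\begin{proposition}\label{pr:online}
Let $\HH$ be weakly learnable and assume \eqref{eq:ldp}. Let $\tau'$ start from $F=0$ and carry its table from period to period, running one round in period $t$ on the sample $(S_t,\yhat_t)$ if it is nonempty. Put $\gamma=\gamma(P(\sigma))$. For every $\rho<\lambda\gamma^2/4$ and all large $t$,
\[
\Prob(\tau'\text{ errs in some period }s\ge t)\le e^{-\rho t}.
\]
\end{proposition}

\begin{proof}
See Appendix \ref{app:online}.
\end{proof}

For single-threshold classifiers we may take $\rho=\lambda/\big(5(kG+1)^2\big)$. If $\lambda$ is uniform over strategies, as CL's Proposition 5.10 assumes, this rate depends on $\sigma$ only through $G$, which is the conclusion of that proposition.\footnote{CL's recursion weights labels by the empirical frequency of the estimates, whereas $\tau'$ uses the current estimate. We also do not claim a uniform $\lambda$ for the estimator of Section \ref{sec:infer}, whose rate reflects how rare the messages are and how close the receiver is to indifference.}

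\section{Conclusion}

A sender can make the rational reply as irregular as she likes, but on finitely many messages it remains the outcome of a vote among threshold rules. The margin of that vote supplies the edge that boosting needs. Once labels can be fit exactly, learning to respond rationally is only a matter of estimating finitely many averages.

\appendix

\section{Proof of Proposition \ref{pr:online}}\label{app:online}

Let $L$ be the loss for the true sample $(P(\sigma),y^R(\sigma,\cdot))$, let $G=|P(\sigma)|$, and let $F_s$ be the table used in period $s$, after that period's round. Put $m=\lfloor\gamma^2t/4\rfloor$. Every round has weight at most $\log2<1$. So whatever labels were used in the first $m$ periods, the entries of $F_m$ lie in $[0,m]$, and $L(F_m)\le G(k-1)e^m$.

Suppose the sample is the true one in every period after $m$. By Lemma \ref{lm:boost}, for all $s\ge t$,
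\[
L(F_s)\le G(k-1)\,e^{m-(s-m)\gamma^2/2}\le G(k-1)\,e^{3m/2-\gamma^2t/2}\le G(k-1)\,e^{-\gamma^2t/8}.
\]
For large $t$ this is less than $1$, so $\tau'$ errs in no period $s\ge t$. By \eqref{eq:ldp}, the supposition fails with probability at most
\[
\sum_{s>m}Ce^{-\lambda s}\le\frac{C}{1-e^{-\lambda}}\,e^{-\lambda\gamma^2t/4},
\]
which is below $e^{-\rho t}$ for large $t$. \qed

\begin{thebibliography}{99}

\bibitem{AGHM} Alon, N., A. Gonen, E. Hazan, and S. Moran (2023): ``Boosting Simple Learners,'' \emph{TheoretiCS}, 2, Article 7.

\bibitem{CLa} Cho, I.-K., and J. Libgober (2021a): ``Machine Learning for Strategic Inference,'' arXiv:2101.09613.

\bibitem{CLb} Cho, I.-K., and J. Libgober (2021b): ``Iterative Weak Learnability and Multi-Class AdaBoost,'' arXiv:2101.10542.

\bibitem{FS} Freund, Y., and R. E. Schapire (1997): ``A Decision-Theoretic Generalization of On-Line Learning and an Application to Boosting,'' \emph{Journal of Computer and System Sciences}, 55, 119--139.

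\bibitem{FHT} Friedman, J., T. Hastie, and R. Tibshirani (2000): ``Additive Logistic Regression: A Statistical View of Boosting,'' \emph{Annals of Statistics}, 28, 337--407.

\bibitem{H} Hoeffding, W. (1963): ``Probability Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.

\bibitem{MM} Mannor, S., and R. Meir (2002): ``On the Existence of Linear Weak Learners and Applications to Boosting,'' \emph{Machine Learning}, 48, 219--251.

\bibitem{MS} Mukherjee, I., and R. E. Schapire (2013): ``A Theory of Multiclass Boosting,'' \emph{Journal of Machine Learning Research}, 14, 437--497.

\bibitem{R} Rubinstein, A. (1993): ``On Price Recognition and Computational Complexity in a Monopolistic Model,'' \emph{Journal of Political Economy}, 101, 473--484.

\end{thebibliography}

\end{document}
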